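# A SHORT PROOF OF THE ORDER ESTIMATE FOR THE MELLIN TRANSFORM OF $|\zeta(\frac12+ix)|^4$

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* Primary 11M06, Secondary 11F72.

**Abstract.** Let $\mathcal Z_2(s)=\int_1^\infty|\zeta(\frac12+ix)|^4x^{-s}\,dx$. Ivić stated that $\mathcal Z_2(\sigma+it)\ll t^{1-\sigma+\varepsilon}$, and later corrected this to $t^{\frac43(1-\sigma)+\varepsilon}$ for $\frac12<\sigma\le1$. We give a short proof of the corrected theorem, free of saddle point analysis, and extend it to $0<\sigma\le\frac12$. We also give a quick proof of a sharper form of his lower bound for the mean square of $\mathcal Z_2(s)$. The withdrawn exponent $1-\sigma$ is not proved here.

## 1. Spectral theory and the order of $\mathcal Z_2(s)$

The function
$$\mathcal Z_2(s)=\int_1^\infty|\zeta(\tfrac12+ix)|^4x^{-s}\,dx\qquad(s=\sigma+it,\ \sigma>1)$$
links the fourth moment of the zeta-function to the spectrum of the modular group. Motohashi [7], [8] continued it meromorphically. Its poles in $\sigma>0$ lie at $1$, at $\frac12\pm i\kappa_j$, and at $\frac12\rho$ for complex zeros $\rho$ of $\zeta(s)$. As in [8], $\frac14+\kappa_j^2$ is the eigenvalue of the $j$-th Hecke–Maass cusp form, $H_j(s)$ is its Hecke series, $\rho_j(1)$ is its first Fourier coefficient, and $\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$.

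The order theorem of Ivić [2, Theorem 3] asserts that $\mathcal Z_2(s)\ll t^{1-\sigma+\varepsilon}$ for $0<\sigma<1$, away from the poles. In [3] he reported that its proof uses an estimate of [4] outside its range of validity, and he replaced the theorem by
$$\mathcal Z_2(\sigma+it)\ll_\varepsilon t^{\frac43(1-\sigma)+\varepsilon}\qquad(\tfrac12<\sigma\le1,\ t\ge t_0>0).\tag{1.1}$$
We prove (1.1) in full. **We do not obtain the exponent $1-\sigma$ printed in [2]**, which to our knowledge is still an open problem.

Apart from classical facts on $\zeta(s)$ from [9], we use two results on the spectrum. Both are also used in [2] and [3], and neither concerns $\mathcal Z_2(s)$.

The first is Motohashi's identity [8, Theorem 4.2]. Let $N$ be a large absolute constant. Let $g$ be even, real on $\mathbb R$, and regular and $O((1+|x|)^{-N})$ for $|\operatorname{Im}x|\le N$. Put $g_c(u)=\int_{-\infty}^\infty g(x)\cos(xu)\,dx$ and
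$$\Xi(a)=\frac{\Gamma^2(a)}{\Gamma(2a)}\int_0^\infty g_c(\log(1+y))\,y^aF(a,a;2a;-y)\,\frac{dy}{y\sqrt{1+y}},\tag{1.2}$$
where $F$ is the hypergeometric function. With the real parts in [8] written out, the identity reads
$$\begin{aligned}\int_{-\infty}^\infty\bigl(|\zeta(\tfrac12+ix)|^4-M(x)\bigr)g(x)\,dx={}&c_0g(\tfrac i2)+c_1g'(\tfrac i2)+\sum_{k\ge6}\beta_k\Xi(k)\\&+\int_{-\infty}^\infty\Xi(\tfrac12+ir)\,d\mu(r).\end{aligned}\tag{1.3}$$
Here $c_0,c_1$ are absolute constants. The even function $M(x)$ is the real part of a polynomial in the quotients $(\Gamma^{(l)}/\Gamma)(\frac12+ix)$. By Stirling's formula,
$$M(x)=Q(\log x)+O(x^{-1}\log^42x)\qquad(x\ge1),\tag{1.4}$$
with $Q$ a polynomial of degree four. The number $\beta_k$ is a weighted sum of cubes of central values for the holomorphic cusp forms of weight $2k$. We need only the trivial bound $\beta_k\ll k^C$; the letter $C$ always denotes an absolute constant. The complex measure $\mu$ consists of masses
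$$\tfrac12\alpha_jH_j^3(\tfrac12)\Bigl(1+\frac i{\sinh\pi r}\Bigr)\quad\text{at } r=\pm\kappa_j,$$
together with the density $\pi^{-1}\omega(\frac12+ir)$, where
$$\omega(a)=\frac{\zeta^3(a)\zeta^3(1-a)}{\zeta(2a)\zeta(2-2a)}\Bigl(1+\frac1{\cos\pi a}\Bigr).$$

The second result is the bound of [1],
$$\sum_{|\kappa_j-K|\le1}\alpha_jH_j^3(\tfrac12)\ll_\varepsilon K^{1+\varepsilon}\qquad(K\ge1),$$
in which $H_j(\frac12)\ge0$ by [5]. The density of $\mu$ is regular at $r=0$. For large $|r|$ we have $\zeta(\frac12+ir)\ll|r|^{1/6+\varepsilon}$ and $1/\zeta(1+2ir)\ll\log|r|$. Hence
$$|\mu|([K,K+1])\ll_\varepsilon(1+|K|)^{1+\varepsilon}\qquad(K\in\mathbb R).\tag{1.5}$$

The only earlier proof of (1.1) that we know is the one in [3]. It cuts $\mathcal Z_2(s)$ into four pieces and treats the tail by the mean square bound for the error term in the fourth moment. It then inserts and removes a Gaussian smoothing of variable width, and performs two successive saddle point evaluations. We avoid all these steps by applying (1.3) once, to an elementary function that is close to $|x|^{-s}$ and has an elementary cosine transform.

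The idea of putting an analytic substitute for $|x|^{-s}$ into (1.3) goes back to Motohashi's work on the continuation of $\mathcal Z_2(s)$. The quadratic transformation of $F$ is used for the same kernel in [3] and [8]. The use of (1.5) and the transition point $x=t^{4/3}$ are due to Ivić [2], [3].

Section 2 contains three lemmas on our weight, and (1.1) is deduced in Section 3. The last two sections are supplements: Section 4 treats $0<\sigma\le\frac12$, and Section 5 treats the mean square.

## 2. The weight function and its transform

Let $\Delta\ge\Delta_0$, where $\Delta_0>N+1$ is a sufficiently large absolute constant. We take
$$g(x)=\frac{(\Delta+ix)^{-s}+(\Delta-ix)^{-s}}{2\cos\frac12\pi s}=\frac1{\Gamma(s)\cos\frac12\pi s}\int_0^\infty u^{s-1}e^{-\Delta u}\cos(xu)\,du,\tag{2.1}$$
and write $R(x)=|\zeta(\frac12+ix)|^4-M(x)$.

LEMMA 1. *The function $\mathcal Z_2(s)-\int_0^\infty R(x)g(x)\,dx$ continues meromorphically from $\sigma>1$ to $\sigma>0$, with poles at most at odd integers. For $0<\sigma_0\le\sigma\le2$ and $t\ge2$ it is*
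$$\ll_{\sigma_0}\bigl(1+(t\Delta)^{1-\sigma}\bigr)\log^5(t\Delta).$$

**Proof.** The function equals
$$\int_1^\infty M(x)x^{-s}\,dx-\int_0^1R(x)g(x)\,dx+\int_1^\infty R(x)\bigl(x^{-s}-g(x)\bigr)\,dx.$$
By (1.4), the first integral is a polynomial in $1/(s-1)$ plus a function that is regular and bounded for $\sigma\ge\sigma_0$.

For $x>0$ the first expression in (2.1) reduces to $x^{-s}$ at $\Delta=0$. Integrating its derivative with respect to $\Delta$, we see that $x^{-s}-g(x)\ll x^{-\sigma-1}$, locally uniformly in $s$ away from the odd integers. Since $\int_0^X|R(x)|\,dx\ll X\log^4X$ for $X\ge2$, the continuation follows.

For $t\ge2$ we have $|\cos\frac12\pi s|\gg e^{\pi t/2}$, while $|w^{-s}|\le|w|^{-\sigma}e^{\pi t/2}$ if $\operatorname{Re}w\ge0$. Thus $g(x)\ll|\Delta+ix|^{-\sigma}$, and the derivative just used is $\ll tx^{-\sigma-1}$. So the second integral is $O(1)$, and
$$x^{-s}-g(x)\ll x^{-\sigma}\min(1,t\Delta/x).$$
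Summing over dyadic ranges of $x$ gives the stated bound. ∎

LEMMA 2. *Let $s>N$ be real and not an odd integer, and let $\operatorname{Re}a\ge\frac12$. Then*
$$\Xi(a)=\gamma(s)\int_0^1A(z)z^{v-1}\,dz,\qquad v=s+a-1,\qquad\gamma(s)=\frac{4^{s-1}\pi}{\Gamma(s)\cos\frac12\pi s},\tag{2.2}$$
*where*
$$A(z)=h(z)^{s-1}\Bigl(\frac{1-z}{1+z}\Bigr)^{2\Delta}G_a(z),\qquad h(z)=\frac{\operatorname{artanh}z}z,$$
$$G_a(z)=2\sqrt\pi\sum_{n=0}^\infty\frac{(\frac12)_n}{n!}\,\frac{\Gamma(a+n)}{\Gamma(a+n+\frac12)}\,z^{2n}.$$

**Proof.** Fourier inversion in (2.1) gives $g_c(u)=\gamma(s)(u/4)^{s-1}e^{-\Delta u}$ for $u>0$. In (1.2) substitute
$$z=\frac{\sqrt{1+y}-1}{\sqrt{1+y}+1},\qquad\log(1+y)=4\operatorname{artanh}z,\qquad\frac{dy}{y\sqrt{1+y}}=\frac{dz}z.$$
The quadratic transformation [6, (9.6.12)] states that
$$y^aF(a,a;2a;-y)=(4z)^aF(a,\tfrac12;a+\tfrac12;z^2).$$
The duplication formula gives $4^a\Gamma^2(a)/\Gamma(2a)=2\sqrt\pi\,\Gamma(a)/\Gamma(a+\frac12)$, and (2.2) follows. ∎

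Now let $s$ be complex, with $0<\sigma<N+2$, and write
$$A(z)=e^{it\varphi(z)}B(z),\qquad\varphi=\log h,\qquad B(z)=h(z)^{\sigma-1}\Bigl(\frac{1-z}{1+z}\Bigr)^{2\Delta}G_a(z).$$
Both $h$ and $|a|^{1/2}G_a$ are even power series with bounded coefficients. For the latter this holds uniformly in $\operatorname{Re}a\ge\frac12$, by Stirling's formula. Their $l$-th derivatives are therefore $\ll(1-z)^{-l-1}$ on $[0,1)$. Also $h\ge1$ and $h'\ll z(1-z)^{-2}$. Consequently, for $l=0,1,2$,
$$\varphi'\ll z(1-z)^{-2},\qquad\varphi''\ll(1-z)^{-4},\qquad B^{(l)}\ll|a|^{-1/2}\Delta^l(1-z)^{2\Delta-C}.\tag{2.3}$$
As $\Delta_0$ is large, $(1-z)^\Delta$ absorbs every fixed negative power of $1-z$ that occurs below. This leaves a factor $(1-z)^\Delta\le e^{-\Delta z}$.

In particular $A$ and $A'$ vanish at $z=1$, so integration by parts in (2.2) gives
$$\frac{\Xi(a)}{\gamma(s)}=-\frac1v\int_0^1A'(z)z^v\,dz=\frac1{v(v+1)}\int_0^1A''(z)z^{v+1}\,dz.\tag{2.4}$$
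This continues $\Xi(a)/\gamma(s)$ to $0<\sigma<N+2$. Its only singularity there is a simple pole at $v=0$, with residue $G_a(0)$.

LEMMA 3. *Let $\Delta=t^{1/3}\ge\Delta_0$, $0<\sigma\le2$, $\frac12\le\operatorname{Re}a\le1$ and $v\ne0$. Then*
$$\Xi(a)\ll\frac{t^{\frac56-\frac43\sigma}}{|a|^{1/2}|v|}\min\Bigl(1,\frac{t^{1/2}}{|v|}\Bigr).$$

**Proof.** Put $b=1+\operatorname{Re}v$, so that $\sigma+\frac12\le b\le3$ and $|v+1|\ge|v|$. We have $\gamma(s)\ll t^{1/2-\sigma}$ and $t^{1-\sigma}\Delta^{-b}\le t^{5/6-4\sigma/3}$. By (2.4) it suffices to show that
$$\int_0^1A'(z)z^v\,dz\ll|a|^{-1/2}t^{1/2}\Delta^{-b},\qquad\int_0^1A''(z)z^{v+1}\,dz\ll|a|^{-1/2}t\Delta^{-b}.\tag{2.5}$$
We omit the common factor $|a|^{-1/2}$ from the bounds that follow.

Write $A'=e^{it\varphi}P$, where $P=it\varphi'B+B'$. From (2.3) and $\Delta^2\le t$ we get
$$P\ll(tz+t^{1/2})e^{-\Delta z},\qquad P'\ll te^{-\Delta z/2},\qquad A''\ll t^2\Delta^{-2}e^{-\Delta z/2}.$$
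The second integral in (2.5) is thus $\ll t^2\Delta^{-3-b}=t\Delta^{-b}$.

In the first integral, the range $z\le t^{-1/2}$ contributes $\ll t^{1/2}t^{-b/2}\le t^{1/2}\Delta^{-b}$. Split the rest into dyadic intervals $Z\le z<\min(2Z,1)$ and use the variable $\xi=\log z$. The integrand becomes
$$z^bP(z)\exp\bigl(it\varphi(z)+i\xi\operatorname{Im}v\bigr).$$
The maximum and the total variation of $z^bP(z)$ on such an interval are $\ll tZ^{b+1}e^{-\Delta Z/2}$. If $z=\tanh\frac12y$, then $d/d\xi=\sinh y\;d/dy$ and $\varphi=\log\frac12y-\xi$. Hence
$$\frac{d\varphi}{d\xi}=\frac{\sinh y}y-1,\qquad\frac{d^2\varphi}{d\xi^2}=\sinh y\cdot\Bigl(\frac{\sinh y}y\Bigr)'\ge\frac{y^2}3\ge z^2.$$
The second derivative test [9, Lemma 4.4] says that $|\int e^{if}d\xi|\le8\lambda^{-1/2}$ over any interval on which $f''\ge\lambda>0$. We use it with $\lambda=tZ^2$ and remove the amplitude by partial integration. The dyadic intervals then contribute
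$$\ll t^{1/2}\sum_ZZ^be^{-\Delta Z/2}\ll t^{1/2}\Delta^{-b}.$$
This proves (2.5). ∎

## 3. The bound for $\mathcal Z_2(s)$

We can now prove the order theorem in the corrected form of [3].

**THEOREM 1.** *For fixed $\frac12<\sigma\le1$ and $t\ge t_0>0$,*
$$\mathcal Z_2(\sigma+it)\ll_\varepsilon t^{\frac43(1-\sigma)+\varepsilon}.$$

**Proof.** Fix $\Delta\ge\Delta_0$. If $s\in(N,N+2)$ is not an odd integer, the weight (2.1) is admissible in (1.3). Therefore
$$2\int_0^\infty R(x)g(x)\,dx=c_0g(\tfrac i2)+c_1g'(\tfrac i2)+\sum_{k\ge6}\beta_k\Xi(k)+\int_{-\infty}^\infty\Xi(\tfrac12+ir)\,d\mu(r).\tag{3.1}$$
For $0<\sigma<N+2$, (2.2) and (2.3) give
$$\sum_{k\ge6}|\beta_k\Xi(k)|\ll|\gamma(s)|\int_0^1(1-z)^\Delta\sum_{k\ge6}k^Cz^{k-2}\,dz\ll|\gamma(s)|.\tag{3.2}$$
Moreover, (2.4) gives $\Xi(\frac12+ir)/\gamma(s)\ll|r|^{-5/2}$ as $|r|\to\infty$, locally uniformly in $s$. By (1.5), the right side of (3.1) is regular in $\frac12<\sigma<N+2$, except possibly at odd integers. So (3.1) and Lemma 1 represent $\mathcal Z_2(s)$ in this strip, for every $\Delta\ge\Delta_0$.

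Let $\frac12<\sigma_0\le\sigma\le2$. We may assume that $t$ is large, and we choose $\Delta=t^{1/3}$. The first two terms on the right of (3.1) are $\ll te^{-\pi t/2}$. The third is $\ll t^{1/2-\sigma}$ by (3.2).

In the last term $|v|\gg1+|t+r|$. We group together the $r$ with $m-1\le|t+r|<m$. By Lemma 3 and (1.5), this term is
$$\ll t^{\frac56-\frac43\sigma}\sum_{m=1}^\infty\frac{(t+m)^{1/2+\varepsilon}}m\min\Bigl(1,\frac{t^{1/2}}m\Bigr)\ll t^{\frac43(1-\sigma)+2\varepsilon}.\tag{3.3}$$
Since $t\Delta=t^{4/3}$, Lemma 1 now yields
$$\mathcal Z_2(s)\ll_{\sigma_0,\varepsilon}t^\varepsilon\bigl(1+t^{\frac43(1-\sigma)}\bigr)\qquad(\sigma_0\le\sigma\le2),\tag{3.4}$$
which contains the theorem. ∎

The exponent $\frac43$ comes from $\varphi(z)=\frac13z^2+\cdots$. For $z\asymp1/\Delta$ the factor $e^{it\varphi(z)}$ spreads $\Xi(\frac12+ir)$ over an $r$-interval of length about $t\Delta^{-2}$. To reach the exponent $1-\sigma$ by this route one would take $\Delta=t^\varepsilon$. One would then need cancellation among the eigenvalues in that long interval, which (1.5) cannot supply.

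## 4. The strip $0<\sigma\le\frac12$

The statement in [2] included this strip, but the correction in [3] does not. The estimates of [4], used in their valid range as in [2, (6.4)–(6.5)], give the exponent $\frac32(1-\sigma)$ away from the poles. Our argument gives the following bound, in which the effect of both families of poles is explicit.

**THEOREM 2.** *Let $0<\sigma\le\frac12$ be fixed and $t$ sufficiently large. Suppose that $\zeta(2s)\ne0$ and that $|s-\frac12-i\kappa_j|\ge\eta$ for all $j$, where $0<\eta\le1$. Then*
$$\mathcal Z_2(s)\ll_\varepsilon\eta^{-1}t^{\frac43(1-\sigma)+\varepsilon}+\frac{t^{\frac32-2\sigma+\varepsilon}}{|\zeta(2s)|}.\tag{4.1}$$
*In particular, the bound in* (1.1) *holds if $\eta\gg t^{-\varepsilon}$ and $|\zeta(2s)|\gg t^{-\varepsilon}\max(1,t^{1/2-2\sigma})$, with $2\varepsilon$ in place of $\varepsilon$.*

**Proof.** Fix $t$ and $\Delta=t^{1/3}$. Lemma 1, (2.4) and (3.2) are valid for $\sigma>0$. Thus every term on the right of (3.1), except for the continuous part of $\mu$, continues to our strip as it stands. At the masses of $\mu$ we have $|v|\gg\eta(1+|t+r|)$. As in Section 3, these terms and the error in Lemma 1 are covered by the first term of (4.1).

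It remains to continue and estimate
$$I(s)=\frac1{\pi i}\int_{(1/2)}\omega(a)\Xi(a)\,da.$$
Put $\theta=c/\log t$ with $c>0$ small. By the classical zero-free region and Weyl's bound, $\omega(a)$ is regular and $\ll t^{1+\varepsilon}$ in the disc $|a-\frac12+it|\le\theta$. While $\sigma>\frac12$, we may replace the vertical diameter of this disc by its right semicircle. The new integral continues $I$ to the open disc of radius $\theta$ about $\frac12+it$.

At $s=\frac12+it$ we have $|v|\ge\theta$ on the new path. Lemma 3 then gives the bound (3.3) with an extra factor $\log t$. This settles the case $\sigma=\frac12$.

For $s$ in the left half of the disc about $\frac12+it$, we move the path back across the pole $a=1-s$ and obtain
$$I(s)=\frac1{\pi i}\int_{(1/2)}\omega(a)\Xi(a)\,da+2\omega(1-s)\gamma(s)G_{1-s}(0).$$
The integral here is regular in $0<\sigma<\frac12$, so the formula holds throughout that strip. For fixed $\sigma$ the integral satisfies (3.3). Finally, $\gamma(s)G_{1-s}(0)\ll t^{-\sigma}$, and
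$$\zeta(1-s)\ll t^{\sigma/3+\varepsilon},\qquad\zeta(s)\ll t^{1/2-2\sigma/3+\varepsilon},\qquad1/\zeta(2-2s)\ll1.$$
The first two bounds follow from Weyl's bound, convexity and the functional equation. Hence the residue is covered by the second term of (4.1).

The last assertion follows from $\min(1,\frac32-2\sigma)\le\frac43(1-\sigma)$. ∎

## 5. A lower bound for the mean square

Theorem 1 of [2], which the correction does not affect, states that $\int_1^T|\mathcal Z_2(\sigma+it)|^2dt\gg T^{2-2\sigma-\varepsilon}$ for $\frac12<\sigma<1$. Its proof uses mean values of the derivatives of $|\zeta(\frac12+ix)|^4$ and a lower bound for the eighth moment. Both can be avoided by testing against the factor in the functional equation. The evaluation (5.1) below is the classical one used in a proof of Hardy's theorem (see [9, Chapter 10]).

**THEOREM 3.** *For fixed $\frac12<\sigma<1$ and large $T$,*
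$$\int_T^{2T}|\mathcal Z_2(\sigma+it)|^2\,dt\gg\Bigl(\frac T{\log T}\Bigr)^{2-2\sigma}.$$

**Proof.** Let $X=T/\log T$, and fix a smooth function $w$ supported in $[\frac35,\frac45]$ with $\int w=1$. Let $\vartheta$ be the Riemann–Siegel function, so that $e^{i\vartheta(x)}\zeta(\frac12+ix)$ is real. Put
$$f(x)=w(x/X)e^{-4i\vartheta(x)},\qquad\tilde f(s)=\int_0^\infty f(x)x^{s-1}\,dx.$$
For $\frac12X\le Y\le X$ we have
$$\int_{X/2}^Y\zeta^4(\tfrac12+ix)\,dx=Y-\tfrac12X+O(X^{2/3+\varepsilon}).\tag{5.1}$$
To see this, move the path to real part $2$, integrate the Dirichlet series termwise, and use Weyl's bound on the horizontal sides. Since $|\zeta(\frac12+ix)|^4f(x)=\zeta^4(\frac12+ix)w(x/X)$, partial integration and Mellin inversion give
$$X+O(X^{2/3+\varepsilon})=\int_1^\infty|\zeta(\tfrac12+ix)|^4f(x)\,dx=\frac1{2\pi i}\int_{(2)}\mathcal Z_2(s)\tilde f(s)\,ds.\tag{5.2}$$

In the variable $\log x$, the phase of $\tilde f(s)$ has first derivative $t-4x\vartheta'(x)$, and its higher derivatives are $O(T)$. On the support of $f$, Stirling's formula gives
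$$4x\vartheta'(x)=2x\log(x/2\pi)+O(1)\in[1.1T,\,1.7T].$$
Repeated integration by parts therefore shows that $\tilde f(s)\ll_m(T+|t|)^{-m}$ for every $m$, if $t\notin[T,2T]$ and $0\le\operatorname{Re}s\le2$.

By (3.4) we may move the line in (5.2) to real part $\sigma$. The residue at $s=1$ and the range $t\notin[T,2T]$ contribute $O(1)$. Plancherel's theorem gives
$$\int_{-\infty}^\infty|\tilde f(\sigma+it)|^2\,dt=2\pi\int_0^\infty|f(x)|^2x^{2\sigma-1}\,dx\ll X^{2\sigma}.$$
By the Cauchy–Schwarz inequality, $X^2\ll X^{2\sigma}\int_T^{2T}|\mathcal Z_2(\sigma+it)|^2\,dt$, as required. ∎
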